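# Short Proofs of the Optimal Strategies for Simultaneous Vickrey Auctions with Perfect Substitutes

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short, self-contained proofs of the characterisation, due to Gerding, Dash, Byde and Jennings, of optimal bidding by an agent who wants one item and faces several simultaneous second-price auctions. Without a budget, the agent enters every auction and, under a unimodality condition, bids the same amount in all but at most one of them. We obtain this structure from a single change of variable, with no first-order conditions and no Hessian. With a budget no larger than its valuation, and under a condition on the density of the competing bids, the agent places the whole budget in one auction. We prove this for any number of auctions by a union bound and a telescoping sum. Both arguments need weaker hypotheses than the original ones.

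## 1. Introduction

A buyer who wants one item can often choose among several second-price auctions that sell it and close together. Entering more of them improves the chance of obtaining the item, but the buyer may then pay for copies it does not need. Gerding, Dash, Byde, and Jennings (2008) determined how such a *global bidder* should act when each of its rivals is *local*, that is, bids in only one auction.

Their main result has three parts, which are announced in their abstract and stated as their Theorems 1, 2, 4 and 7. In this paper we prove all three parts from the definition of expected utility:

- **Participation** (their Theorem 1, our Theorem 1). A bidder whose valuation is below the maximum bids a positive amount in every auction. This is Vickrey's truthfulness argument applied to one bid at a time.

- **Structure** (their Theorems 2 and 4, our Theorem 2). At most one optimal bid is high, and all the low bids are equal. We measure each bid by minus the logarithm of its probability of losing. The chance of obtaining the item then depends only on the sum of these quantities, and the payment in an auction is first convex and then concave. Two low bids should therefore be averaged, and two high bids should be pulled apart.

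- **Budgets** (their Theorem 7, our Theorem 4). A budget that does not exceed the valuation should go to a single auction. We stack the bids on top of the largest one and show that each earns at least as much there. The proof also shows that the optimum is unique up to the choice of auction.

The simplification is modest for the first part and substantial for the other two. No proof relies on a result of the original paper, and the three proofs are independent of one another.

The paper is organised as follows. Section 2 compares our arguments with earlier ones, and Section 3 sets out the model. Section 4 treats the unconstrained bidder and Section 5 the bidder with a budget. Section 6 concludes. The appendix checks that the hypothesis of Theorem 2 holds under a non-decreasing hazard rate.

## 2. Related Work

The relevant work falls into two groups. The first contains the existing proofs, which are those of Gerding et al. (2008) and, for a budget and two auctions, Dash, Gerding, and Jennings (2008). We know of no later proof.

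For the structure theorem, Gerding et al. first use participation to place the optimum in the interior. They then deduce from the first-order conditions that $H(b)=b(1-G(b))$ has the same value at every bid, where $G(b)$ is the probability of winning with bid $b$, and they count the solutions of this equation. A separate argument, based on an auxiliary lemma and the Hessian of the utility, excludes two high bids. We keep their function $H$, but one exchange argument replaces all of these steps.

For the budget theorem, they first settle two auctions by differentiating an auxiliary function. In the general case they split a difference of utilities into three terms, two of which are bounded by separate inductions. Two of our ingredients can be seen in that calculation: their comparison of the density at $b$ and $C-b$, where $C$ is the budget, and their inequality $Z_m\ge0$, which is the union bound. We compare marginal utilities pointwise instead, which removes the two-auction lemma, the decomposition and the inductions.

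The second group supplies the general ideas. The argument for Theorem 1 is that of Vickrey (1961). The averaging and spreading argument for a function with one inflection point is classical. It is known in the study of inequalities as the "$n-1$ equal value" principle (see Chen, 2014, and the related method of Cîrtoaje, 2007), and the same structure arises for a firm with identical plants (Ginsberg, 1974). Replacing prices or bids by probabilities is also a familiar device in auction theory (Bulow & Roberts, 1989; Kumar, Schneider, & Sivan, 2024). What we add is the observation that the logarithmic version of this device turns the global bidder's problem into the classical one. Finally, the weakening of convexity used in Section 5 is the star-shapedness studied by Bruckner and Ostrow (1962).

## 3. Bidding in Simultaneous Second-Price Auctions

There are $m\ge2$ sealed-bid second-price auctions, indexed by $M=\{1,\dots,m\}$, and each sells one copy of an item. The highest rival bids in the different auctions are independent and have a common distribution function $G$.

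**Assumption 1.** *The distribution function $G$ is continuous and strictly increasing on $[0,v_{max}]$, and $G(v_{max})=1$.*

We allow $G(0)>0$. This covers both models of local bidders who bid their valuations, drawn independently from a distribution $F$. In the *static* model each auction has $n$ of them, and $G=F^n$. In the *dynamic* model their number is Poisson with mean $n$, and $G=e^{n(F-1)}$.

The global bidder is risk neutral. It values the first copy at $v\in(0,v_{max}]$ and further copies at zero. A *global bid* is a vector $\mathbf b\in[0,v_{max}]^m$, and its expected utility is

$$
U(\mathbf b)=v\Big[1-\prod_{i\in M}\big(1-G(b_i)\big)\Big]-\sum_{i\in M}P(b_i),
\qquad P(b)=\int_0^b y\,dG(y). \tag{1}
$$

The bracket is the probability of obtaining a copy, and $P(b)$ is the expected payment in one auction. Integrals against $dG$ are Riemann–Stieltjes integrals, so $dG(y)=g(y)\,dy$ when $G$ has a density $g$. Since $U$ is continuous, an optimal global bid exists.

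## 4. Bidding without a Budget

In Section 4.1 we show that the global bidder enters every auction. In Section 4.2 we determine the form of its bids.

### 4.1 Participation in Every Auction

Winning auction $j$ is useful only when all the other auctions are lost. The item in that auction is therefore worth

$$
w_j=v\prod_{i\ne j}\big(1-G(b_i)\big), \tag{2}
$$

and the bidder should bid this amount.

**Theorem 1.** *Under Assumption 1, if the other bids are held fixed, the unique best bid in auction $j$ is $w_j$. In particular, let $v<v_{max}$. Then a global bid with all entries at most $v$ and with $b_j=0$ is strictly improved by a positive bid in auction $j$, and every optimal global bid is positive in all auctions.*

PROOF By (1), and up to terms that do not depend on $b_j$, the utility equals

$$
\int_0^{b_j}(w_j-y)\,dG(y).
$$

The integrand is positive below $w_j$ and negative above it, and $G$ is strictly increasing. Hence $b_j=w_j$ is the unique maximiser. If all bids are at most $v<v_{max}$, then $w_j>0$ by (2). This applies to every optimal global bid, since there $b_i=w_i\le v$ for all $i$. $\square$

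### 4.2 The Form of the Optimal Global Bid

We now add the hypothesis of Gerding et al. on the function $H(b)=b(1-G(b))$.

**Assumption 2.** *The function $H$ is differentiable on $(0,v_{max})$ and has exactly one critical point $b^f$ there.*

By Rolle's theorem, $H$ is then injective on $[0,b^f]$ and on $[b^f,v_{max}]$. It is also continuous, zero at $0$ and $v_{max}$, and positive in between. Thus

$$
H\text{ is strictly increasing on }[0,b^f]\text{ and strictly decreasing on }[b^f,v_{max}]. \tag{3}
$$

This is the only consequence of Assumption 2 that we use. Call a bid *low* if it is at most $b^f$, and *high* otherwise.

**Theorem 2.** *Under Assumptions 1 and 2, in every optimal global bid all low bids are equal and at most one bid is high. In particular, the bids take at most two values $b_-\le b^f\le b_+$.*

PROOF If some bid equals $v_{max}$, it wins for certain. Any other positive bid then only adds to the payment, so the other bids are zero and the claim holds.

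Otherwise, describe each bid $b<v_{max}$ by

$$
t=-\ln\big(1-G(b)\big).
$$

This is a continuous increasing bijection from $[0,v_{max})$ onto a half-line $[t_0,\infty)$. Let $\beta$ be its inverse, let $t^f$ correspond to $b^f$, and put $c(t)=P(\beta(t))$. Since $G(\beta(t))=1-e^{-t}$, Equation (1) becomes

$$
U=v\big(1-e^{-(t_1+\dots+t_m)}\big)-\sum_{i\in M}c(t_i),
\qquad c(t)=\int_{t_0}^t\beta(s)e^{-s}\,ds. \tag{4}
$$

Here $c'(t)=\beta(t)e^{-t}=H(\beta(t))$. By (3), $c$ is strictly convex on $[t_0,t^f]$ and strictly concave on $[t^f,\infty)$. Consider two distinct auctions $i$ and $j$.

- If $t_i<t_j\le t^f$, replace both by their average. This lowers $c(t_i)+c(t_j)$ by strict convexity.
- If $t^f<t_i\le t_j$, replace them by $t^f$ and $t_i+t_j-t^f$. The old values lie strictly between the new ones and have the same sum, so this lowers $c(t_i)+c(t_j)$ by strict concavity.

Neither move changes $t_1+\dots+t_m$, so by (4) each strictly increases $U$. Hence an optimal global bid contains neither two unequal low bids nor two high bids. $\square$

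In words, $H(b)$ is the marginal price of cutting the risk of losing by a given proportion. Where this price is rising, the bidder spreads its purchases evenly. Where it is falling, the bidder concentrates them.

Together, Theorems 1 and 2 show that every optimal global bid is a permutation of

$$
\big(v(1-G(b))^{m-1},\,b,\dots,b\big)\qquad\text{for some }b\in[0,b^f].
$$

The search for the optimum is thus one-dimensional for every $m$.

Assumption 2 can be checked through the *hazard rate* $\lambda_G=g/(1-G)$, where $g=G'$. We define $\lambda_F=f/(1-F)$ in the same way. The following statement covers Lemma 2 and Theorem 3 of Gerding et al.

**Theorem 3.** *Let $F$ and $G$ satisfy Assumption 1 and be differentiable on $(0,v_{max})$.*

*(a) If $\lambda_G$ is non-decreasing, then Assumption 2 holds.*

*(b) If $\lambda_F$ is non-decreasing, then so is $\lambda_G$, both for $G=F^n$ with $n$ a positive integer and for $G=e^{n(F-1)}$ with $n>0$.*

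PROOF See Appendix A.

## 5. Bidding with a Budget

We now require $\sum_{i\in M}b_i\le C$ for a given budget $C>0$, and make the following assumption.

**Assumption 3.** *We have $G(b)=\int_0^b g(y)\,dy$, where $g(y)/y$ is non-decreasing on $(0,v_{max}]$.*

Gerding et al. assume that the density $g$ is convex with $g(0)=0$. This gives $g(x)\le(x/y)\,g(y)$ for $0<x\le y$, which is the monotonicity in Assumption 3. The converse fails, for example when $g(y)$ is proportional to $y\min\{y,1/2\}$ on $[0,1]$.

**Theorem 4.** *Under Assumptions 1 and 3, if $C\le v$, then $(C,0,\dots,0)$ maximises $U$ subject to $\sum_{i\in M}b_i\le C$. Its permutations are the only maximisers.*

PROOF Let $r(y)=(v-y)g(y)$, so that bidding $b$ in a single auction earns $vG(b)-P(b)=\int_0^b r$. We have

$$
r(x)\le r(y)\qquad\text{whenever }0<x\le y\text{ and }x+y\le v. \tag{5}
$$

Indeed, $r(y)$ is the product of the non-negative factors $g(y)/y$ and $y(v-y)$. The first is non-decreasing, and the second satisfies $y(v-y)-x(v-x)=(y-x)(v-x-y)\ge0$.

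Take a feasible global bid, ordered so that $b_1\ge\dots\ge b_m$, and let $s_i=b_1+\dots+b_i$. For $i\ge2$ and $0<x\le b_i$ we have $x\le b_1\le s_i-x$ and $s_i\le v$. So (5) applies with $y=s_i-x$, and

$$
\int_0^{b_i}r(x)\,dx\le\int_0^{b_i}r(s_i-x)\,dx=\int_{s_{i-1}}^{s_i}r. \tag{6}
$$

By the union bound, the probability of obtaining a copy is at most $\sum_i G(b_i)$. Using this, then (6), and then $r\ge0$ on $[0,C]$, we get

$$
U(\mathbf b)\;\le\;\sum_{i\in M}\int_0^{b_i}r\;\le\;\int_0^{s_m}r\;\le\;\int_0^C r\;=\;U(C,0,\dots,0).
$$

The first inequality is strict if $b_2>0$, because two auctions are then won with positive probability. The last is strict if $s_m<C$, because $G$ is strictly increasing. This proves uniqueness. $\square$

Assumption 3 includes $G(0)=0$. The original proof uses this too, when it writes $G$ as the integral of $g$, and the condition cannot be dropped. If $G(0)>0$ and $C=v$, Theorem 1 shows that $(C,0,\dots,0)$ is strictly improved by lowering its first entry to $v(1-G(0))^{m-1}$.

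## 6. Conclusions

We have reproved the three main results of Gerding et al. (2008), each by one elementary comparison. Participation follows from truthful bidding at the effective value $w_j$. The pattern of equal low bids and at most one high bid follows from minimising the payment while the chance of obtaining the item is held fixed. Concentration of a small budget follows from stacking the bids. The arguments also show that the first two results need no density, once Assumption 2 is replaced by (3), and that the third needs only a star-shaped one.

We have not revisited the limit results of the original paper, or its treatment of non-identical auctions, sequential auctions and efficiency. A natural next question concerns binding budgets with $C>v$. There the exchanges of Theorem 2 may violate the budget and (5) no longer covers all the pairs that arise, so neither argument applies as it stands.

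## Appendix A. Proof for Monotone Hazard Rates

Part (a) and the static case of part (b) follow the arguments of Gerding et al. and are included for completeness. In the dynamic case, a power series replaces their derivative computations.

**Theorem 3.** *Let $F$ and $G$ satisfy Assumption 1 and be differentiable on $(0,v_{max})$.*

*(a) If $\lambda_G$ is non-decreasing, then Assumption 2 holds.*

*(b) If $\lambda_F$ is non-decreasing, then so is $\lambda_G$, both for $G=F^n$ with $n$ a positive integer and for $G=e^{n(F-1)}$ with $n>0$.*

PROOF (a) On $(0,v_{max})$ we have $H'(b)=(1-G(b))(1-b\lambda_G(b))$. The hazard rate is positive there, since $\lambda_G(b)=0$ would make $G$ constant on $(0,b)$. Hence $b\lambda_G(b)$ is strictly increasing, and $H'$ has at most one zero. It has at least one by Rolle's theorem, since $H(0)=H(v_{max})=0$.

(b) Differentiating $G$ gives $\lambda_G=\lambda_F/R(F)$, where in the two cases

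$$
R(p)=\frac{1-p^n}{np^{n-1}(1-p)}=\frac1n\sum_{k=0}^{n-1}p^{-k}
\qquad\text{and}\qquad
R(p)=\frac{e^{n(1-p)}-1}{n(1-p)}=\sum_{k=0}^\infty\frac{n^k(1-p)^k}{(k+1)!}.
$$

Every term of either sum is positive and non-increasing in $p\in(0,1)$. Since $F$ is increasing and $\lambda_F$ is non-negative and non-decreasing, $\lambda_G$ is non-decreasing. $\square$
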